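\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{ltheorem}{Theorem}
\newtheorem{lcorollary}{Corollary}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\renewcommand{\thelcorollary}{\Alph{lcorollary}}
\newtheorem{remark}{Remark}
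\newtheorem{question}{Question}

\begin{document}
\title{Upper bounds of every order on the regularity of the Lyapunov exponent for random products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a finitely supported, non-dominated measure on $GL_d(\R)$ with Lyapunov exponents $L_1>L_2$ and random walk entropy $h_{RW}$, and put $\beta=2h_{RW}/(L_1-L_2)$. We show that $L_1$ fails to be of class $C^\alpha$ near $\mu$ for every real $\alpha>\min\{\beta,(1+\beta)/2\}$. Consequently $L_1$ is smooth near a measure exactly when that measure is dominated.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g_1,g_2,\dots$ be independent matrices in $GL_d(\R)$, $d\ge2$, with a common finitely supported law $\mu$. By the theorem of Furstenberg and Kesten \cite{FK}, the singular values $s_1\ge s_2\ge\cdots$ of their product have almost sure growth rates
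\[
L_i(\mu)=\lim_{n\to\infty}\tfrac1n\log s_i(g_n\cdots g_1).
\]
This paper concerns the regularity of $L=L_1$ as a function of the law. We denote by $\cM$ the space of finitely supported laws. Convergence in $\cM$ means weak* convergence together with Hausdorff convergence of the supports.

The function $L$ is continuous on $\cM$ \cite{BV,AEV}. Le Page \cite{LP} proved its local H\"older continuity under an irreducibility hypothesis when $L_1>L_2$; see \cite{BaD,Bar,BSTV} for later developments. Much more holds if $\mu$ is \emph{dominated}, meaning that the ratio $r(g)=s_2(g)/s_1(g)$ is at most $Ce^{-cn}$ on all products of $n$ atoms. This is an open condition \cite{BG}, which in $SL_2(\R)$ is uniform hyperbolicity. Under it, $L$ is analytic in the matrices \cite{Ru}.

Obstructions to regularity go back to Halperin's example \cite{ST}; see also \cite{DKS}. Bezerra and Duarte \cite{BD} found a general one. Near a measure on $SL_2(\R)$ which has $L>0$ and is not uniformly hyperbolic, the H\"older exponent of $L$ is at most $H(\mu)/L(\mu)$, where $H$ is the Shannon entropy. In \cite{BCDFK} this was extended to an open set of directions of perturbation.

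The arguments of \cite{BD,BCDFK} pass through a Thouless formula and bound from below the increments of a monotone function. They are therefore two-dimensional, and they give no information when $H/L\ge1$. In that range high differentiability does occur along some Schr\"odinger families \cite{Bo}. We give a bound that holds in every dimension and at every order of differentiability.

\subsection{Results}

For $\alpha=j+\theta$, with $j\ge0$ an integer and $0<\theta\le1$, a function is $C^\alpha$ if its $j$-th derivative exists and is $\theta$-H\"older. An \emph{elementary family} is a curve
\[
t\mapsto \nu+p\,\delta_{A+tX}\in\cM
\]
defined on a compact interval, with $X$ of rank one and $\det(A+tX)$ constant. Thus one atom moves along a segment and everything else is fixed. Let $\alpha_\mu$ be the supremum of the $\alpha$ such that $L$ is $C^\alpha$ along all elementary families in some neighborhood of $\mu$, with $\sup\emptyset=0$. No uniformity is required. In particular $\alpha_\mu$ is at least the local H\"older exponent of $L$ for the Wasserstein distance.

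For $q\ge2$ define
\[
\tau_\mu(q)=\inf\Big\{\sigma\ge0:\ \limsup_{n\to\infty}\frac1n\log\sum_g\mu^{*n}(g)^q\,r(g)^{-\sigma}>0\Big\}\in[0,\infty].
\]

\begin{ltheorem}\label{thmA}
If $\mu\in\cM$ is not dominated, then
\[
\alpha_\mu\le\inf_{q\ge2}\frac{1+2\tau_\mu(q)}{q}.
\]
That is, for $\alpha$ above this number, every neighborhood of $\mu$ contains an elementary family along which $L$ is not $C^\alpha$.
\end{ltheorem}

The random walk entropy of $\mu$ is $h_{RW}(\mu)=\lim_n H(\mu^{*n})/n\le H(\mu)$.

\begin{lcorollary}\label{corA}
Assume $L_1(\mu)>L_2(\mu)$. Either $\mu$ is dominated, and $L$ is analytic in the matrices near $\mu$, or
\[
\alpha_\mu\le\min\Big\{\beta,\frac{1+\beta}2\Big\},\qquad \beta=\frac{2h_{RW}(\mu)}{L_1(\mu)-L_2(\mu)}.
\]
\end{lcorollary}

\begin{lcorollary}\label{corB}
A measure $\mu\in\cM$ is dominated if and only if $L$ is $C^\infty$ along all elementary families in some neighborhood of $\mu$.
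\end{lcorollary}

If $\mu$ lives on $SL_d(\R)$, the families can be taken there too, by rescaling the atoms. On $SL_2(\R)$ we have $\beta=h_{RW}/L\le H/L$. So the threshold of \cite{BD} holds at all orders, and it is strictly improved whenever $h_{RW}<H$ or $H/L>1$. It cannot be improved by a constant factor in general.

\begin{ltheorem}\label{thmB}
For every $c\in(0,1)$ there is a non-dominated finitely supported measure $\mu$ on $SL_2(\R)$, with $0<H(\mu)<L(\mu)$, near which $L$ is H\"older for the Wasserstein distance with exponent $cH(\mu)/L(\mu)$.
\end{ltheorem}

\begin{remark}
The curves in \cite{BD,BCDFK} pass through $\mu$ and keep its weights. Our families are arbitrarily close to $\mu$, but they have additional atoms of small mass. We make no claim about families with the same weights as $\mu$.
\end{remark}

\subsection{Relations with dimensions and earlier questions}

The function $\tau_\mu$ is a symbolic version of the $L^q$ spectrum of the stationary measure; see \cite{Us,Rush} for the $L^q$ and Frostman dimensions when $d=2$. Let $\mu$ be a non-elementary measure on $SL_2(\R)$ with algebraic entries. By \cite{HS}, its forward and backward stationary measures satisfy $\dim\eta^++\dim\eta^-=\min\{2,\beta\}$. For such measures, with neighborhoods taken in $\cM$, Corollary \ref{corA} answers Question 1 of \cite{BD} affirmatively: the H\"older exponent is at most this sum.

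Suppose that $\mu^{*l}(g)=p>0$ and that the leading eigenvalues of $g$ satisfy $|\lambda_1|>|\lambda_2|$. Keeping only the powers of $g$ in the definition of $\tau_\mu$ and letting $q\to\infty$, we get, for non-dominated $\mu$,
\[
\alpha_\mu\le\frac{2\log(1/p)}{\log|\lambda_1/\lambda_2|}.
\]
For instance, give mass $p$ to $\operatorname{diag}(p^{-2},p^2)$ and mass $(1-p)/2$ to each of two irrational rotations. Then $\alpha_\mu\le1/2$, while $H/L\to\infty$ as $p\to0$. In the same sense, this answers Question 3 of \cite{BD} negatively. Theorem \ref{thmB} is an asymptotic answer to their Question 2. We leave the following open.

\begin{question}
Is the threshold $(1+\beta)/2$ optimal for $\beta>1$? Does it hold without additional atoms, if $h_{RW}$ is replaced by $H$?
\end{question}

\subsection{Sketch of the proof and organization}

As in \cite{BD}, the loss of regularity comes from orbits along which the projective action first contracts, then crosses a tangency, and then expands. Beyond order one, different orbits may cancel each other, so counting them is not enough. We isolate them instead.

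We add $2n+1$ new atoms and differentiate $L$ once in each of their weights. Integrating in the position of a new atom against a suitable kernel turns that atom into a rank one operator, which absorbs one wave packet and emits another. A chain of such operators selects a prescribed word between each two consecutive insertions. The first $n$ words shrink the packet and the last $n$ enlarge it again. The resulting integrals are almost orthogonal coefficients of a single function, so Bessel's inequality compares their size with the regularity of $L$.

The two ends of the chain need a stationary measure which is not smooth. We construct one by analytic continuation. The bound it gives is poor, but this cost is paid only twice and is negligible for large $n$.

\paragraph{Organization:} Section \ref{s2} contains background. Section \ref{s3} selects the words, Section \ref{s4} constructs the rough stationary measures and Section \ref{s5} the kernels. Section \ref{s6} builds the chain and Section \ref{s7} estimates it. The results are proved in Section \ref{s8}. The appendix collects two facts from potential theory.

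\section{Basic definitions and general concepts}\label{s2}

\subsection{Notations}

We write $\bP$ and $\bP^*$ for the projective spaces of vectors and of covectors, $\dist$ for the sine of the angle, and $[\phi]_\vartheta$ for the $\vartheta$-H\"older seminorm. The operator $u\otimes f$ is $x\mapsto f(x)u$, and $E_{ij}$ are the matrix units. A quantity is $O(\delta^\infty)$ if it is $O(\delta^j)$ for every $j$. Unnumbered constants $c,C>0$ may change from line to line. We use the inequality
\begin{equation}\label{log}
\big|\log|a|-\log|b|\big|\le\theta^{-1}|a-b|^\theta\big(|a|^{-\theta}+|b|^{-\theta}\big),\qquad 0<\theta\le1.
\end{equation}
The singular value decomposition gives
\begin{equation}\label{svd}
g/\norm g=u_g\otimes f_g+r(g)\,Q_g .
\end{equation}
Here $u_g,f_g,Q_g$ have norm one, $Q_g$ vanishes on $(\ker f_g)^\perp$, and its range is orthogonal to $u_g$.

\subsection{Markov operators}

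For $\nu\in\cM$ let $P_\nu\phi(x)=\int\phi(gx)\,d\nu(g)$. Call $\nu$ \emph{contracting} if $L_1>L_2$ and the top exponent on every nonzero invariant subspace is $L_1$. Call it \emph{Zariski dense} if the Zariski closure of the group generated by its support contains $SL_d(\R)$. We use three known facts.

\begin{itemize}
\item[(F1)] A contracting $\nu$ has a unique stationary measure $\eta_\nu$ on $\bP$. For all small $\vartheta>0$ we have $[P_\nu^i\phi]_\vartheta\le Ce^{-ci}[\phi]_\vartheta$. See \cite{LP,BaD}.
\item[(F2)] If $\nu$ is Zariski dense, then $\nu$ and its transpose $\nu^\top$ are contracting. Their stationary measures give mass $O(\rho^c)$ to the $\rho$-neighborhood of any hyperplane. This is due to Guivarc'h--Raugi, Goldsheid--Margulis and Guivarc'h; see \cite{BQ}.
\item[(F3)] If $\nu$ is non-elementary on $SL_2(\R)$, then $L(\nu)>0$. In the upper half plane, $g_1\cdots g_n\mathrm i$ converges almost surely to a boundary point with law $\eta_\nu$. This is due to Furstenberg; see \cite{BQ}.
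\end{itemize}

We write $\eta_\nu^*$ for $\eta_{\nu^\top}$, regarded as a measure on $\bP^*$. For contracting $\nu$ put
\[
R_\nu\phi=\sum_{i\ge0}\big(P_\nu^i\phi-\eta_\nu(\phi)\big),\qquad
V_\nu=\log\norm\cdot+R_\nu\big(P_\nu\log\norm\cdot-\log\norm\cdot\big).
\]
The function $V_\nu$ is defined on $\R^d\setminus\{0\}$, and Furstenberg's formula gives $P_\nu V_\nu=V_\nu+L(\nu)$. By (F1) and analytic perturbation theory on $C^\vartheta(\bP)$, the objects $\eta,R,V,L$ extend holomorphically to complex weights of sum one near those of $\nu$; compare \cite{Pe}. Atoms of weight zero are allowed here.

\begin{lemma}\label{pert}
Let $\nu,\nu'$ be Zariski dense and $S=P_{\nu'}-P_\nu$. Up to an additive constant, $V_\nu(x)=\int\log|f(x)|\,d\eta_\nu^*(f)$, where $\norm f=1$. Moreover
\[
L(\nu')-L(\nu)=\eta_{\nu'}(SV_\nu).
\]
If $\norm{SR_\nu}<1$ on $C^\vartheta$, this equals $\sum_{i\ge0}\eta_\nu((SR_\nu)^iSV_\nu)$.
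\end{lemma}

\begin{proof}
The integral is continuous by (F2), and it solves the same equation as $V_\nu$. Their difference is a continuous $P_\nu$-invariant function on $\bP$, hence constant. Next, $L(\nu')=\eta_{\nu'}(P_{\nu'}V_\nu-V_\nu)=L(\nu)+\eta_{\nu'}(SV_\nu)$. Finally, iterate the identity $\eta_{\nu'}(\phi)=\eta_\nu(\phi)+\eta_{\nu'}(SR_\nu\phi)$.
\end{proof}

\section{Tangencies and good words}\label{s3}

Fix a non-dominated measure $\mu=\sum p_i\delta_{A_i}$, numbers $q\ge2$ and $\sigma>\tau_\mu(q)$, and a neighborhood $\cU$ of $\mu$. We may assume that $\cU$ consists of the measures supported in $\cV=\bigcup\cV_i$ which give each $\cV_i$ a mass in a small open interval about $p_i$. Here the $\cV_i$ are small disjoint open balls about the $A_i$.

Fix a rational matrix $B\in\cV_1$ and a rational $\epsilon_0\in(0,1/10)$ such that $gB\in\cV_1$ whenever $\norm{g-I}\le20\epsilon_0$. The set
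\[
\mathcal B=\{B\}\cup\{(I+\epsilon_0E_{ij})B:\ 1\le i,j\le d\}
\]
spans the space of matrices. Every measure whose support contains it is Zariski dense.

The next lemma is in the spirit of the characterizations of domination in \cite{BG}.

\begin{lemma}\label{tang}
For every unit vector $u$ and unit covector $f$ there is a product $W$ of elements of $\cV$ with $f(Wu)=0$.
\end{lemma}

\begin{proof}
Suppose not. Take a compact neighborhood $\cV'$ of $\supp\mu$ and $c>0$ such that $(I+X)\cV'(I+Y)\subset\cV$ for $\norm X,\norm Y\le c$. Let $W$ be a product of elements of $\cV'$ and let $\norm{u'-u}\le c$. Varying $X$ gives $|f(Wu')|\ge c\norm{Wu'}$. Since $f(Wu')$ has constant sign on this ball, $|f(Wu')|\le2|f(Wu)|$. Hence
\begin{equation}\label{trans}
\norm W\le2c^{-2}|f(Wu)|.
\end{equation}
Let $G=G_n\cdots G_1$ be a product of atoms of $\mu$. Put $u_i=G_i\cdots G_1u$ and $f_i=fG_n\cdots G_{i+1}$. Inserting $I+X$ after $G_i$ shows that the projection $\Pi_i=u_i\otimes f_i/f(Gu)$ has norm at most $1/c$. So $G_i'=(I-\epsilon\Pi_i)G_i$ lies in $\cV'$ for a fixed small $\epsilon>0$. The product $G'=G_n'\cdots G_1'$ agrees with $G$ on $\ker f_0$, and $G'u=(1-\epsilon)^nGu$. By \eqref{trans},
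\[
s_2(G)\le\norm{G|_{\ker f_0}}\le\norm{G'}\le2c^{-2}(1-\epsilon)^n\norm G .
\]
Thus $\mu$ is dominated, a contradiction.
\end{proof}

In what follows, convolutions are projected to $PGL_d(\R)$, and each class is represented by a matrix.

\begin{proposition}\label{words}
There are a measure $\mu_0\in\cU$ with algebraic entries and support containing $\mathcal B$, a constant $C_0$, and, for all large $k$, a set $\cG_k\subset PGL_d(\R)$ and numbers $\pi_k,r_k\in[e^{-C_0k},1]$ such that:
\begin{enumerate}
\item each $\gamma\in\cG_k$ has mass at least $\pi_k$ under $\sum_{i\le C_0k}\delta_B*\mu_0^{*i}$;
\item $|\cG_k|\,\pi_k^q\ge r_k^\sigma$ and $r_k\le e^{-k/\sigma}$;
\item for $\gamma\in\cG_k$ we have $|r(\gamma)/r_k-1|\le1/k$, and the triples $(u_\gamma,f_\gamma,Q_\gamma)$ lie within $1/k$ of each other;
\item $|f_\gamma(u_\gamma)|\le\epsilon_0$ for $\gamma\in\cG_k$.
\end{enumerate}
\end{proposition}

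\begin{proof}
By Lemma \ref{tang} and compactness, there are finitely many words $W$ in rational matrices from $\cV$ such that, for all unit $u$ and $f$, one of them satisfies
\begin{equation}\label{near}
|f(BWu)|<\tfrac12\epsilon_0\norm{BWu}.
\end{equation}
Let $\mathcal B'$ consist of $\mathcal B$ and the letters of these words. Since $\mathcal B$ spans the matrices, compactness gives, for all $g,g'$, some $b\in\mathcal B$ with $\norm{g'bg}\ge c\norm{g'}\norm g$. This is the usual quasi-multiplicativity argument. As $r(g)=\norm{\wedge^2g}/\norm g^2$, we get
\begin{equation}\label{quasi}
r(g'bg)\le C\,r(g')\,r(g).
\end{equation}

Fix $\epsilon>0$ so small that $\Sigma_l=(1-\epsilon)^{ql}\sum_g\mu^{*l}(g)^qr(g)^{-\sigma}$ is unbounded in $l$. Then fix $l$ with $\Sigma_l$ large. The coincidences among products of $l$ atoms of $\mu$ define a real algebraic set over $\mathbb Q$, and its points with algebraic coordinates are dense in it. Choose such a point $(A_i')$ near $(A_i)$. Each $g\in\supp\mu^{*l}$ then has a well defined perturbation $g'$, and we may assume $r(g')\le2r(g)$. Put
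\[
\mu_0=(1-\epsilon)\sum p_i\delta_{A_i'}+\epsilon\operatorname{Unif}(\mathcal B').
\]
It belongs to $\cU$ if $\epsilon$ is small.

To each $(g_1,\dots,g_k)\in(\supp\mu^{*l})^k$ attach $w=g_k'b_{k-1}\cdots b_1g_1'$, with the $b_i$ given by \eqref{quasi}. Attach also $\gamma=BWw$, where $W$ satisfies \eqref{near} for $(u_w,f_w)$. Give the tuple the total $\mu_0$-probability of the words which spell $Ww$ in this way, regarding the letters $A_i'$ and those of $\mathcal B'$ as distinct symbols. Different tuples use disjoint sets of words, and their weights add up to at most one.

Let $\pi(\gamma)$ be the total weight of the tuples producing the class $\gamma$. Since $x^q$ is superadditive,
\[
\sum_\gamma\pi(\gamma)^qr(\gamma)^{-\sigma}\ge c\,(c\Sigma_l)^k\ge e^{2k},
\]
where $c$ does not depend on $l$. Both $\pi(\gamma)$ and $r(\gamma)$ lie in $[e^{-Ck},1]$. Divide the $\gamma$ into polynomially many classes, on each of which $\pi(\gamma)$ varies by at most a factor two and item 3 holds. One class satisfies $1\ge|\cG_k|\pi_k^q\ge e^kr_k^\sigma$. This gives items 1--3.

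On this class $r(w)\to0$. So $\gamma/\norm\gamma$ is, up to sign, within $o(1)$ of the normalization of $BWu_w\otimes f_w$. Item 4 follows from \eqref{near}.
\end{proof}

\section{Rough stationary measures}\label{s4}

Fix a smooth probability density $\varrho$ with compact support in $(0,1)$, and put
\[
\psi_N(w)=\int e^{\mathrm i(N+\sqrt N\,t)w}\varrho(t)\,dt,\qquad\psi_N(\infty)=0.
\]
This function is holomorphic in the upper half plane and continuous on its closure, where $|\psi_N(w)|\le e^{-N\operatorname{Im}w}$. On $\R$ it is $e^{\mathrm iNw}$ times a fixed Schwartz function of $\sqrt Nw$.

A probability $\fm$ on $\bP^1=\R\cup\{\infty\}$ is \emph{rough} if there are $C_*$ and $\Lambda_i\to\infty$ such that
\begin{equation}\label{rough}
|\fm(\psi_N)|\ge N^{-C_*}
\end{equation}
for $\log N$ in a subset of $[\Lambda_i,2\Lambda_i]$ of measure at least $2\Lambda_i/3$. For example, $\delta_0$ is rough. The next proof uses a version of Herman's subharmonicity trick \cite{He}.

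\begin{lemma}\label{planar}
Let $K\in SL_2(\R)$ be a rotation of finite order $l\ge3$ in $PSL_2(\R)$. Every neighborhood of $K$ carries a non-elementary finitely supported measure whose stationary measure is rough.
\end{lemma}

\begin{proof}
Let $A_\lambda=\operatorname{diag}(\lambda^{-1},\lambda)$, with $\lambda>1$ close to $1$, and let $B_j=K^{j+1}A_\lambda K^{-j}$ for $j\in\mathbb Z/l$. The semigroup they generate contains, up to sign, the matrices $K^jA_\lambda^lK^{-j}$. So it is non-elementary.

The $l^n$ points $B_{j_1}\cdots B_{j_n}\mathrm i$ are the points $K^{a_1}A_\lambda\cdots K^{a_n}A_\lambda\mathrm i$, with $a\in(\mathbb Z/l)^n$. For $a=0$ we get $\mathrm i\lambda^{-2n}$. Recall that $\operatorname{Im}(g\mathrm i)=\norm{(0,1)g}^{-2}$, and note that $\norm{(0,1)K^jA_\lambda}<\lambda$ for $j\ne0$. Looking at the first nonzero entry of $a$, we see that all the other points have imaginary part at least $(1+c)\lambda^{-2n}$.

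Let $c_n(N)$ be the average of $\psi_N$ over these points. Given a large $N$, take the largest $n$ with $cN\lambda^{-2n}\ge2n\log l$. Then $n$ and $N\lambda^{-2n}$ are comparable to $\log N$, and
\begin{equation}\label{cn}
|c_n(N)|\ge l^{-n}e^{-(N+\sqrt N)\lambda^{-2n}}-e^{-(1+c)N\lambda^{-2n}}\ge N^{-C}.
\end{equation}

For $|\zeta|\le1$ let $K_\zeta$ be multiplication by $\zeta$ in the disc model centered at $\mathrm i$. For $0<s<1$ let $g_1,g_2,\dots$ be independent with law $(1-s)\delta_{K_\zeta}+\frac sl\sum\delta_{B_j}$. The functions $\zeta\mapsto\mathbb E\,\psi_N(g_1\cdots g_n\mathrm i)$ are holomorphic near the closed unit disc, and bounded by one on it. For $|\zeta|=1$ they converge, by (F3), to the integral $m_N(s,\zeta)$ of $\psi_N$ against the stationary measure. For $\zeta=0$ they converge to
\[
m_N(s,0)=(1-s)\sum_{n\ge0}c_n(N)s^n.
\]
This series is bounded by $7$ on $|s|<3/4$. By \eqref{cn} and Cauchy's estimate, its maximum modulus on $|s|=1/4$ is at least $N^{-C}$. Apply Lemma \ref{two}(b) with $J=[1/3,1/2]$. Together with subharmonicity in $\zeta$ and Fatou's lemma, it gives
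\[
\int_J\int_{|\zeta|=1}\log|m_N(s,\zeta)|\,\frac{|d\zeta|}{2\pi}\,d\omega(s)\ge\int_J\log|m_N(s,0)|\,d\omega(s)\ge-C\log N .
\]
The integrand is nonpositive. So we may restrict $\zeta$ to an arc on which $K_\zeta$ is close to $K$, normalize the measure, and enlarge $C$. For each large $N$, the pairs $(s,\zeta)$ with $|m_N|<N^{-4C}$ then have measure at most $1/4$. By Fubini's theorem and Fatou's lemma, there is one pair for which the proportion of such $\log N$ in $[\Lambda,2\Lambda]$ has lower limit at most $1/4$. This pair gives the measure.
\end{proof}

\begin{proposition}\label{seed}
There are a rough measure $\fm$, projective embeddings $\iota^+:\bP^1\to\bP$ and $\iota^-:\bP^1\to\bP^*$, and measures $\nu^\pm\in\cM$ supported in $\cV_1$, such that $\nu^+$ and $(\nu^-)^\top$ are contracting and
\[
\eta_{\nu^+}=\iota^+_*\fm,\qquad\eta^*_{\nu^-}=\iota^-_*\fm .
\]
\end{proposition}

\begin{proof}
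Choose $A\in\cV_1$ with an invariant splitting $E\oplus F$, such that the eigenvalues on $F$ are smaller in modulus than those on $E$, and one of the following holds: $E$ is a line, or $E$ is a plane on which $A$ is conjugate to $cK$ with $K$ as in Lemma \ref{planar}. Such matrices are dense. Let $\nu^+$ be the law of
\[
\begin{pmatrix}Y&X\\0&A|_F\end{pmatrix}.
\]
In the first case $Y=A|_E$. In the second, $Y/c$ has the law given by Lemma \ref{planar}. The block $X$ is independent of $Y$ and uniform on $\{0\}\cup\{\epsilon E_{ij}\}$, with $\epsilon$ small.

Taking differences of atoms shows that every nonzero invariant subspace meets $E$, and hence contains $E$. The exponents are those of the diagonal blocks. So $\nu^+$ is contracting. Its stationary measure lives on $\bP(E)$ and is the image of a rough measure $\fm$, with $\fm=\delta_0$ in the first case. Finally, write $A^\top=GAG^{-1}$ and take $\nu^-=(G\nu^+G^{-1})^\top$. Both supports can be made as close to $A$ as we wish.
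\end{proof}

\section{Wave packets}\label{s5}

Fix a covector $\ell\ne0$ and identify the chart $\{\ell=1\}$ with $\R^D$, where $D=d-1$. The group $\Aff=\{g\in GL_d(\R):\ell g=\ell\}$ acts on it by $gy=ay+b$. We write $dg=da\,db$.

A \emph{packet} is a function $\phi$ whose Fourier transform $\hat\phi(\zeta)=\int\phi(y)e^{-\mathrm i\zeta\cdot y}dy$ belongs to $C_c^\infty(\R^D\setminus\{0\})$. For packets $\phi,\chi$ put
\[
\phi_{x,\delta}(y)=\phi\Big(\frac{y-x}\delta\Big),\qquad\chi^*_{x,\delta}(\Phi)=\int\Phi(x+\delta v)\overline{\chi(v)}\,dv .
\]
We extend $\phi_{x,\delta}$ by zero to $\bP$. Since $\int\chi=0$, for bounded $x$ and $\delta\le1$ we have
\begin{equation}\label{hold}
[\phi_{x,\delta}]_\vartheta\le C\delta^{-\vartheta},\qquad|\chi^*_{x,\delta}(\Phi)|\le C\delta^\vartheta[\Phi]_\vartheta .
\end{equation}

A \emph{kernel} is a function $\kappa(a,b)$ such that $\check\kappa(a,\zeta)=\int\kappa(a,b)e^{\mathrm i\zeta\cdot b}db$ is smooth with compact support in $GL_D(\R)\times(\R^D\setminus\{0\})$. Put
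\[
\kappa_{x,x',\delta}(g)=\delta^{-D}\kappa\big(a,(gx-x')/\delta\big).
\]
The next lemma is a localized form of the orthogonality relations for the affine group, familiar from wavelet theory \cite{GM}.

\begin{lemma}\label{rank}
Let $\xi'\ne0$, let $\mathcal W$ be a neighborhood of $a_*\in GL_D(\R)$, and let $\xi=a_*^\top\xi'$. Suppose that $\hat\phi$ and $\hat\chi$ are supported close enough to $\xi$ and $\xi'$. Then there is a kernel with $\supp\check\kappa\subset\mathcal W\times\supp\hat\chi$ such that
\[
\int\Phi(gy)\,\kappa_{x,x',\delta}(g)\,dg=\phi_{x,\delta}(y)\,\chi^*_{x',\delta}(\Phi)
\]
for all $x,x',y,\delta$ and all continuous $\Phi$ of polynomial growth.
\end{lemma}

\begin{proof}
By a change of variables we may assume $x=x'=0$ and $\delta=1$. Let $\theta\ge0$ be a smooth bump in $\mathcal W$, positive at $a_*$. Let $p(\zeta,\cdot)$ be the density of the image of $\theta(a)da$ under the submersion $a\mapsto a^\top\zeta$. The function $p$ is smooth and positive near $(\xi',\xi)$. Define
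\[
\check\kappa(a,\zeta)=(2\pi)^{-D}\,\overline{\hat\chi(\zeta)}\,\hat\phi(a^\top\zeta)\,\theta(a)/p(\zeta,a^\top\zeta).
\]
For $\Phi(v)=e^{\mathrm i\zeta\cdot v}$, both sides equal $\phi(y)\overline{\hat\chi(\zeta)}$ by Fourier inversion. This suffices, because both sides integrate $\Phi$ against a Schwartz function.
\end{proof}

\begin{lemma}\label{bessel}
Let $\kappa^0,\dots,\kappa^{2n}$ be kernels and $\delta_0,\dots,\delta_{2n}>0$. Consider a finite set of tuples $(x_j,x_j')_{j\le2n}$, any two of which differ by at least $\delta_j$ in some $x_j$ or $x_j'$. Summing over this set, we have for $q\ge2$
\[
\sum\Big|\int\Phi(\bg)\prod_j\kappa^j_{x_j,x_j',\delta_j}(g_j)\,d\bg\Big|^q\le C\norm\Phi_\infty^{q-2}\norm\Phi_2^2\prod_j\delta_j^{-D},
\]
where $C$ depends only on $q$ and the kernels.
\end{lemma}

\begin{proof}
By Plancherel's theorem in $b$, the inner product of $\kappa_{x,x',\delta}$ and $\kappa_{y,y',\delta}$ is
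\[
(2\pi\delta)^{-D}\int|\check\kappa(a,\zeta)|^2e^{\mathrm i(\zeta\cdot(x'-y')-a^\top\zeta\cdot(x-y))/\delta}\,da\,d\zeta .
\]
The map $(a,\zeta)\mapsto(a^\top\zeta,\zeta)$ is a submersion. So the integral decays faster than any power of $(|x-y|+|x'-y'|)/\delta$. Schur's test applied to the Gram matrix gives the case $q=2$. The general case follows because the kernels are bounded in $L^1$.
\end{proof}

\section{Variation with respect to the new atoms}\label{s6}

Let $\alpha>\alpha'>(1+2\sigma)/q$. In this section and the next we assume, aiming at a contradiction, that
\begin{equation}\label{hyp}
L\text{ is }C^\alpha\text{ along every elementary family in }\cU .
\end{equation}

\subsection{Choice of the constants and of the chart}

For $z\in[-1,1]$ let
\[
\mu_z=(1-z^2)\mu_0+\tfrac12z^2(1+z)\nu^++\tfrac12z^2(1-z)\nu^- .
\]
These measures are Zariski dense for $|z|<1$, and $\mu_{\pm1}=\nu^\pm$. We write $\eta_z$ for $\eta_{\mu_z}$, and so on. There are $\vartheta\in(0,1/2)$ and a disc $\D$ about $0$ on which $\eta_z,\eta_z^*,R_z,V_z-\log\norm\cdot$ and $L(\mu_z)$ are holomorphic and bounded, in the norms coming from $C^\vartheta$. By (F1), Proposition \ref{seed} and compactness, $\eta_z$ continues to a bounded domain $\cO^+\supset\D\cup[0,1]$ as a bounded holomorphic family of functionals on $C^{1/2}$. Likewise $\eta_z^*$ continues to a bounded domain $\cO^-\supset\D\cup[-1,0]$.

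We make the following choices, in this order.
\begin{enumerate}
\item Fix $\varepsilon\in(0,1)$ with $40q\sigma C_0\varepsilon<q\alpha'-1-2\sigma$. Take an interval $J\subset\D\cap(0,1)$ and a probability $\omega$ on $J$ as in Lemma \ref{two}(a), such that $\mu_z\in\cU$ for $z\in J$.
\item Take $C_1\ge C_0$ with $cC_1>2C_0$, where $c$ is the rate in (F1) for $\mu_0$. Take $C_2$ large in terms of $\mu_0$ and $C_1$, as required in Section \ref{s7}.
\item Let $k=\lfloor\Lambda_i/C_2\rfloor$, where $\Lambda_i$ is the sequence attached to the rough measure $\fm$. Pass to a subsequence along which $(u_\gamma,f_\gamma,Q_\gamma)$ converges to some $(u,f,Q)$, uniformly in $\gamma\in\cG_k$.
\item Fix a large integer $n$, to be specified in Section \ref{s8}.
\end{enumerate}
All limits are taken as $k\to\infty$ along this subsequence. Multiplicative constants may depend on $n$. The numbered constants $C_i$ do not.

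Let $x_0=B\iota^+(0)$, and write $\iota^-(w)=[f_0-wf_1]$. Choose $\ell$ with $\ell(u)=1$ and $\norm\ell\le2$, not vanishing at $x_0$ and not proportional to $f$ or $f_0$. In this chart $Z=\{f=0\}$ and $Z^-=\{f_0=0\}$ are affine hyperplanes.

Let $f^\sharp$ be the unit vector with $f(f^\sharp)=1$, and let $\be=f^\sharp-\ell(f^\sharp)u\in\ker\ell$. Since $|f(u)|\le\epsilon_0$, we have $f(\be)\ge1/2$ and $\norm\be\le3$. So the translation $g_*$ in the direction $\be$ which takes $u$ into $Z$ satisfies $\norm{g_*-I}\le12\epsilon_0$.

\subsection{The derivative in the weights}

For $\bg=(g_0,\dots,g_{2n})\in\Aff^{2n+1}$ put
\[
\mathcal L(z,\theta,\bg)=L\Big(\mu_z+\sum_j\theta_j(\delta_{g_jB}-\delta_B)\Big),\qquad F_z(\bg)=\partial_{\theta_0}\cdots\partial_{\theta_{2n}}\mathcal L(z,0,\bg).
\]
Let $S_j\Phi=\Phi\circ g_jB-\Phi\circ B$. By Lemma \ref{pert},
\begin{equation}\label{F}
F_z(\bg)=\sum\eta_z\big(S_{i_0}R_zS_{i_1}R_z\cdots R_zS_{i_{2n}}V_z\big),
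\end{equation}
where the sum is over all orderings $(i_0,\dots,i_{2n})$ of $\{0,\dots,2n\}$. The operators $\eta_z$ and $R_z$ are norm limits of finite combinations of composition operators. So $\mathcal L$ and $F_z$ are continuous in $\bg$, and integrals in $g_j$ may be moved inside \eqref{F}. When the linear parts stay in a compact set, $F_z$ grows at most polynomially in the translation parts.

Write $\bg+t\be$ for the tuple in which $g_n$ is replaced by $g_n+t\,\be\otimes\ell$. Let $\Delta_hF(\bg)=F(\bg+h\be)-F(\bg)$, and fix an integer $m>\alpha$.

\begin{proposition}\label{baire}
There are nonempty bounded open sets $U_j\subset\Aff$, with $U_nu\cap Z\ne\emptyset$, such that $|\Delta_h^mF_z(\bg)|\le C|h|^{\alpha'}$ for all $z\in J$, all $\bg\in U=\prod U_j$ and all small $h$.
\end{proposition}

\begin{proof}
Fix a small $t_0>0$. Let $\bg$ range over a small ball about the tuple with $g_n=g_*$ and all other entries equal to $I$. We take the ball so small that $g_nu+(-t_0,t_0)\be$ always meets $Z$.

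For small $\theta_*$, the function $\mathcal L(z,\theta,\bg+t\be)$ is holomorphic and bounded on $\D\times\{|\theta_j|<2\theta_*\}$, for $|t|\le(m+1)t_0$. If $(z,\theta)$ belongs to the box $J\times[0,\theta_*]^{2n+1}$, varying $t$ gives an elementary family in $\cU$, possibly constant. For fixed $\bg$ and a large $C$, the functions
\[
v_i(z,\theta)=\frac1i\log\Big(C^{-1}\max_{|t|\le t_0,\ |h|\le e^{-i}}|\Delta_h^m\mathcal L(z,\theta,\bg+t\be)|\Big)
\]
are plurisubharmonic and nonpositive. By \eqref{hyp}, $\limsup v_i\le-\alpha$ on the box. By Lemma \ref{hartogs}, $v_i\le-\alpha'$ on a complex neighborhood of the box for all large $i$. Cauchy's estimate at $\theta=0$ then shows that
\[
\sup\big\{|h|^{-\alpha'}|\Delta_h^mF_z(\bg+t\be)|:\ z\in J,\ |t|\le t_0,\ 0<|h|\le t_0\big\}<\infty .
\]
This supremum is lower semicontinuous in $\bg$. By Baire's theorem it is bounded on a product of open sets. Enlarge the $n$-th factor by the translations $t\be$, $|t|<t_0$.
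\end{proof}

\subsection{The chain}

\begin{proposition}\label{chain}
There are $g_j\in U_j$ with linear parts $a_j$, points $x_j$ and $x_j'=g_jx_j$, and nonzero frequencies $\xi_j'$ and $\xi_j=a_j^\top\xi_j'$, for $0\le j\le2n$, with the following properties.
\begin{enumerate}
\item $x_0=B\iota^+(0)$, and $\xi_0$ is not orthogonal to the line $B\iota^+(\bP^1)$.
\item $x_{2n}'\in Z^-$, $f_1(x_{2n}')\ne0$, and $\xi_{2n}'$ is normal to $Z^-$.
\item For $j<2n$ there are a matrix $M_j$ with $\xi_j'=M_j^\top\xi_{j+1}$ and sets $Y_{j,\gamma}\subset\R^D$, $\gamma\in\cG_k$, such that, uniformly in $\gamma$ and $y\in Y_{j,\gamma}$,
\[
y\to x_j',\qquad\gamma y\to x_{j+1},\qquad r_k^{\mp1}\nabla\gamma(y)\to M_j .
\]
The exponent is $-1$ for $j<n$ and $+1$ for $j\ge n$. The volume of $Y_{j,\gamma}$ is at least $ck^{-D}$ for $j<n$, and at least $ck^{-D}r_k$ for $j\ge n$. Within distance $cr_k$ of $Y_{j,\gamma}$, the second derivatives of $\gamma$ are $O(r_k^{-2})$.
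\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde u_\gamma=u_\gamma/\ell(u_\gamma)$ and $\tilde f_\gamma=\ell\gamma/\norm\gamma$. By \eqref{svd}, the action of $\gamma$ in the chart is
\begin{equation}\label{action}
y\mapsto\tilde u_\gamma+r_k\frac{\tilde Q_\gamma(y)}{\tilde f_\gamma(y)},\qquad\tilde Q_\gamma(y)=\frac{r(\gamma)}{r_k}\big(Q_\gamma y-\ell(Q_\gamma y)\tilde u_\gamma\big).
\end{equation}
Here $\tilde u_\gamma\to u$, $\tilde f_\gamma\to f$, and $\tilde Q_\gamma$ tends to the affine map $\tilde Q(y)=Qy-\ell(Qy)u$. This map does not vanish identically on $Z$. Indeed, $Z$ spans $\ker f$, while $Q$ is nonzero on $\ker f$ and has range orthogonal to $u$.

\emph{Contracting steps.} For $j<n$ choose $g_j\in U_j$ with $x_j'\notin Z$. Set $x_{j+1}=u$ and $M_j=\nabla(\tilde Q/f)(x_j')$. Then $M_j\ne0$, for otherwise $\tilde Q$ would be $f$ times a constant vector and would vanish on $Z$. Let $Y_{j,\gamma}$ be the ball of radius $1/k$ about $x_j'$.

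\emph{Expanding steps.} The open set $U_nu$ meets $Z$. So we can choose $g_n\in U_n$ with $x_n'\in Z$ and $\tilde Q(x_n')\ne0$. Suppose that $n\le j<2n$, $x_j'\in Z$ and $\tilde Q(x_j')\ne0$. For generic $g_{j+1}\in U_{j+1}$, the image of the line $u+\R\tilde Q(x_j')$ crosses $Z$ transversally, at a point other than $g_{j+1}u$ where $\tilde Q\ne0$. When $j+1=2n$ we use $Z^-$ and the condition $f_1\ne0$ instead. Call this point $x_{j+1}'$. Then $x_{j+1}=u+c_j\tilde Q(x_j')$ with $c_j\ne0$, and we set
\[
M_j=-c_j^2\,\tilde Q(x_j')\,(\nabla f)^\top .
\]
Let $Y_{j,\gamma}$ consist of the $y$ with $|c_j\tilde f_\gamma(y)/r_k-1|\le1/k$ which lie within $1/k$ of the projection of $x_j'$ onto $\{\tilde f_\gamma=0\}$.

In both cases $|\tilde f_\gamma|\ge cr_k$ on $Y_{j,\gamma}$. The limits and bounds in item 3 follow from \eqref{action}.

\emph{Frequencies.} Start with a normal $\xi_{2n}'$ to $Z^-$ and define the others backwards. For $j\ge n$, transversality gives $\xi_{j+1}\cdot\tilde Q(x_j')\ne0$. So $\xi_j'$ is a nonzero normal to $Z$. For $j=n,n-1,\dots,0$ we may perturb $a_j$ while keeping $g_j\in U_j$ and $g_jx_j=x_j'$. This moves $\xi_j$ in an open set. We can therefore arrange $M_{j-1}^\top\xi_j\ne0$ for $j\ge1$, and item 1 for $j=0$.
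\end{proof}

Since $\xi_n'$ is normal to $Z$, we have $\xi_n'\cdot\be\ne0$. From now on, packets $\phi_j$ and $\chi_j$ have Fourier supports so close to $\xi_j$ and $\xi_j'$ that two conditions hold. First, $\zeta\cdot\be\ne0$ on $\supp\hat\chi_n$. Second, Lemma \ref{rank} applies with a neighborhood $\mathcal W_j$ of $a_j$ such that the maps $y\mapsto x_j'+a(y-x_j)$, $a\in\mathcal W_j$, lie in a compact subset of $U_j$.

\subsection{The two ends}

Fix packets $\phi_0$ and $\chi_{2n}$ whose Fourier transforms equal one near $\xi_0$ and $\xi_{2n}'$, respectively.

\begin{proposition}\label{ends}
For large $k$ there are $\delta\in[e^{-3C_2k},e^{-C_2k}]$ and points $x^+\to x_0$, $x^-\to x_{2n}'$ such that the functions
\[
\fa(z)=\eta_z\big((\phi_0)_{x^+,\delta}\circ B\big),\qquad\fb(z)=(\chi_{2n})^*_{x^-,\delta}(V_z)
\]
satisfy $\int\log|\fa\fb|\,d\omega\ge-C_3k$, with $C_3$ independent of $n$.
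\end{proposition}

\begin{proof}
Extend the coordinate $(B\iota^+)^{-1}$ from its line to a smooth real function $w^+$ near $x_0$, with $\xi_0=c_+\nabla w^+(x_0)$. Let $w^-=f_0/f_1$, so that $\xi_{2n}'=c_-\nabla w^-(x_{2n}')$. Here $c_\pm\ne0$. The good set in \eqref{rough} fills two thirds of $[\Lambda_i,2\Lambda_i]$. So we can choose $\log(1/\delta)$ in this interval such that \eqref{rough} holds for both $N_\pm=|c_\pm|/\delta$.

Let $\Theta^+$ be $\psi_{N_+}\circ w^+$, smoothly cut off at distance $\delta^{1/4}$ from $x_0$. Then
\[
\eta_1(\Theta^+\circ B)=\fm(\psi_{N_+})+O(\delta^\infty).
\]
Complete $w^-$ to coordinates $(w^-,y'')$ centered at $x_{2n}'$. Define $\Theta^-dy$ to be $\psi_{N_-}'(w^-)\,dw^-dy''$, smoothly cut off at scale $\delta^{1/4}$ in each coordinate. Define $V_{-1}$ by the integral in Lemma \ref{pert}. We have $\log|f_0-wf_1|=\log|f_1|+\log|w^--w|$, and the first summand is smooth near $x_{2n}'$. Also $\int\log|t-w|\,\psi_N'(t)\,dt=-\mathrm i\pi\psi_N(w)$. Hence
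\[
\int V_{-1}\Theta^-dy=-\mathrm ic\,\delta^{(D-1)/4}\fm(\psi_{N_-})+O(\delta^\infty).
\]

Since $\eta_1$ and $V_{-1}$ are real, we may conjugate $\Theta^\pm$ if $c_\pm<0$. Each $\Theta^\pm$ is then $e^{\mathrm ic_\pm w^\pm/\delta}$ times an amplitude whose derivatives of order $i$ are $O(\delta^{-1-i/2})$. By non-stationary phase, $\hat\Theta^+(\zeta)$ is negligible wherever $\hat\phi_0(\delta\zeta)\ne1$. Thus
\[
\Theta^+=\delta^{-D}\int\Theta^+(x)\,(\phi_0)_{x,\delta}\,dx+O(\delta^\infty)
\]
in the Schwartz topology. The same holds for $\Theta^-$ and $\chi_{2n}$. Therefore there are $x^\pm\in\supp\Theta^\pm$ with
\[
|\fa(1)|,\ |\fb(-1)|\ge\delta^{C_*+2D+2}.
\]

By \eqref{hold}, $|\fa|\le C/\delta$ on $\cO^+$. By Lemma \ref{pert}, $\fb(z)=\eta_z^*(\Xi)$, where $\Xi(f')=(\chi_{2n})^*_{x^-,\delta}(\log|f'|)$. The function $f'\mapsto(\chi_{2n})^*_{0,1}(\log|f'|)$ belongs to $C^{1/2}(\bP^*)$ by \eqref{log}. The function $\Xi$ is its composition with a projective map of Lipschitz constant $O(\delta^{-2})$. So $|\fb|\le C/\delta$ on $\cO^-$. Now apply Lemma \ref{two}(b) to $\log|\delta^2\fa|$ and $\log|\delta^2\fb|$. The resulting constant depends only on $C_*,C_2,D,J,\D$ and $\cO^\pm$.
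\end{proof}

\section{Counting paths}\label{s7}

With $\delta$ as in Proposition \ref{ends}, put
\[
\delta_j=\delta\,r_k^{\min\{j,2n-j\}},\qquad0\le j\le2n .
\]

\subsection{Steps and paths}

Let $G=\sum_{i\le C_1k}\delta_B*\mu_0^{*i}$. Call $y$ \emph{separating} if $\dist(\gamma y,\gamma'y)\ge\delta^{1/2}$ for all distinct classes $\gamma,\gamma'\in\supp G$. As in \cite{HS}, algebraic entries give exponential separation.

\begin{lemma}
If $C_2$ is large, then for large $k$ the separating points fill at least half the volume of each $Y_{j,\gamma}$.
\end{lemma}

\begin{proof}
Represent $\gamma\ne\gamma'$ by products of at most $C_1k+1$ atoms. The quadratic map $y\mapsto\gamma y\wedge\gamma'y$ is nonzero. Its coefficients lie in a fixed number field and have height at most $e^{Ck}$. By Liouville's inequality, one of them has modulus at least $e^{-Ck}$. A quadratic polynomial of norm at least one has modulus below $\rho$ on a set of volume $O(\rho^{1/2})$ in a fixed ball. There are at most $e^{Ck}$ pairs. So the non-separating points of a fixed ball have volume $O(e^{Ck}\delta^{1/4})$, where $C$ depends only on $\mu_0$ and $C_1$. This is $o(k^{-D}r_k)$ if $C_2$ is large.
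\end{proof}

In each $Y_{j,\gamma}$ choose a maximal $\delta_j$-separated set of separating points. A \emph{step} at stage $j<2n$ is a pair $(y,\gamma)$, with $\gamma\in\cG_k$ and $y$ in this set. A \emph{path} is a choice of one step $(y_j,\gamma_j)$ at each stage. The set $\cE$ of paths satisfies
\begin{equation}\label{count}
|\cE|\ge c\,k^{-2nD}\,r_k^n\,|\cG_k|^{2n}\prod_{j<2n}\delta_j^{-D}.
\end{equation}

\subsection{The amplitude of a step}

Fix an integer $n'>2n$ with $n'/(n'-2n)\le1+\varepsilon$, and distinct numbers $t_1,\dots,t_{n'}$ close to $1$. For $j<2n$ let $\hat\phi_{j+1}^a$ and $\hat\chi_j^a$ be narrow nonnegative bumps, positive at $t_a\xi_{j+1}$ and $t_a\xi_j'$ respectively. Since $M_j^\top\xi_{j+1}=\xi_j'\ne0$, the matrix
\[
T^\infty_{ba}=\int\phi_{j+1}^a(M_jv)\overline{\chi_j^b(v)}\,dv=(2\pi)^{-D}\int\hat\phi_{j+1}^a(\zeta)\,\hat\chi_j^b(M_j^\top\zeta)\,d\zeta
\]
is diagonal and invertible. To a step $(y,\gamma)$ at stage $j$ attach the $n'\times n'$ matrix
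\[
T(z)_{ba}=(\chi_j^b)^*_{y,\delta_j}\Big(R_z\big((\phi_{j+1}^a)_{\gamma y,\delta_{j+1}}\circ B\big)\Big).
\]

\begin{lemma}\label{step}
If $C_2$ is large, then for large $k$ and every step,
\[
\int\log s_{2n+1}(T(z))\,d\omega(z)\ge\log\pi_k-10\varepsilon C_0k .
\]
\end{lemma}

\begin{proof}
By \eqref{hold}, $\norm{T(z)}\le Cr_k^{-1}\le e^{2C_0k}$ on $\D$. Consider $z=0$. By \eqref{hold} and (F1), the terms of $R_0$ with $i>C_1k$ contribute $O(r_k^{-1}e^{-cC_1k})=o(\pi_k)$. Constants contribute nothing. Hence
\[
T(0)_{ba}=\sum_{\gamma'}G(\gamma')\int\phi_{j+1}^a\Big(\frac{\gamma'(y+\delta_jv)-\gamma y}{\delta_{j+1}}\Big)\overline{\chi_j^b(v)}\,dv+o(\pi_k).
\]
The total mass of $G$ is $O(k)$. So we may restrict to $|v|\le\delta^{-1/10}$, at a cost $O(\delta^\infty)$. If $\gamma'\ne\gamma$, then
\[
\dist(\gamma'(y+\delta_jv),\gamma y)\ge\delta^{1/2}-O(e^{Ck}\delta^{9/10})\ge\tfrac12\delta^{1/2}.
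\]
Since $\delta_{j+1}\le\delta$, these terms are also $O(\delta^\infty)$. If $\gamma'=\gamma$, Proposition \ref{chain} shows that the argument of $\phi_{j+1}^a$ is
\[
(\delta_j/\delta_{j+1})\nabla\gamma(y)v+O(r_k^{-3}\delta|v|^2)\longrightarrow M_jv .
\]
As $G(\gamma)\ge\pi_k$, dominated convergence gives $T(0)=G(\gamma)(T^\infty+o(1))$, uniformly over the steps. Thus $|\det T(0)|\ge c\pi_k^{n'}$.

The matrix $\tilde T=e^{-2C_0k}T$ is a contraction, so $s_{2n+1}(\tilde T)^{n'-2n}\ge|\det\tilde T|$. Lemma \ref{two}(a), applied to $\log|\det\tilde T|$, gives
\[
\int\log s_{2n+1}(\tilde T)\,d\omega\ge(1+\varepsilon)^2(\log\pi_k-2C_0k)-O(1).
\]
The lemma follows, since $(1+\varepsilon)^2\le1+3\varepsilon$ and $\log\pi_k\ge-C_0k$.
\end{proof}

\subsection{The amplitude of a path}

If the steps of a path have matrices $T_0,\dots,T_{2n-1}$, its \emph{amplitude} is
\[
\mathcal A(z)=|\fa(z)\fb(z)|\prod_{j<2n}s_{2n+1}(T_j(z)).
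\]

\begin{proposition}\label{upper}
For $z\in J$ we have $\displaystyle\sum_{\cE}\mathcal A(z)^q\le C\,\delta_n^{q\alpha'}\prod_{j\le2n}\delta_j^{-D}$.
\end{proposition}

\begin{proof}
Fix $z$ and a path. Its \emph{nodes} are
\[
(p_j,p_j')_{j\le2n}=\big((x^+,y_0),\,(\gamma_0y_0,y_1),\,\dots,\,(\gamma_{2n-1}y_{2n-1},x^-)\big).
\]
For packets $\phi_j,\chi_j$ write $\Phi_j=(\phi_j)_{p_j,\delta_j}\circ B$ and $X_j=(\chi_j)^*_{p_j',\delta_j}$. Let $\kappa^j$ be their kernel from Lemma \ref{rank}. Kernels have mean zero. So integrating $S_j$ against $\kappa^j_{p_j,p_j',\delta_j}$ gives the operator $\Phi\mapsto X_j(\Phi)\Phi_j$. This identity holds wherever $By$ is in the chart, and extends to $\bP$ by continuity, also for $\Phi=V_z$. By \eqref{F},
\begin{equation}\label{I}
\mathcal I:=\int F_z\prod_j\kappa^j_{p_j,p_j',\delta_j}\,d\bg=\sum\eta_z(\Phi_{i_0})\,X_{i_0}(R_z\Phi_{i_1})\cdots X_{i_{2n-1}}(R_z\Phi_{i_{2n}})\,X_{i_{2n}}(V_z).
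\end{equation}

\emph{Eliminating the other orderings.} The packets $\phi_0$ and $\chi_{2n}$ are fixed. For $j=0,\dots,2n-1$ in turn, we choose $\phi_{j+1}=\sum_ac_a\phi_{j+1}^a$, with $c\in\mathbb C^{n'}$ a unit vector, such that
\[
\eta_z(\Phi_{j+1})=0\qquad\text{and}\qquad X_i(R_z\Phi_{j+1})=0\quad\text{for all }i<j .
\]
These are at most $2n$ linear conditions. By the min-max principle we can also require $|T_jc|\ge s_{2n+1}(T_j)$. Then we choose a unit combination $\chi_j$ of the $\chi_j^b$ with $|X_j(R_z\Phi_{j+1})|=|T_jc|$.

A nonzero term of \eqref{I} must now have $i_0=0$ and $i_{l+1}\le i_l+1$ for all $l$. Only the increasing ordering does so. Hence $|\mathcal I|\ge\mathcal A(z)$. Expanding the right side of \eqref{I}, we get $\mathcal A(z)\le C\max|\mathcal I|$, where the maximum is over the finitely many choices of basic packets $\phi_j^a,\chi_j^b$. It is therefore enough to bound $\sum_\cE|\mathcal I|^q$ for one such choice, independent of the path.

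\emph{Using the regularity.} Since $\zeta\cdot\be\ne0$ on $\supp\hat\chi_n$, for a small fixed $h_0>0$ the function $\check\kappa^n/(e^{\mathrm ih_0\zeta\cdot\be}-1)^m$ defines a kernel. Replacing $\kappa^n$ by this kernel and $F_z$ by $\Delta^m_{h_0\delta_n}F_z$ leaves $\mathcal I$ unchanged.

The nodes converge to $(x_j,x_j')$, the kernels decay rapidly in $b$, and $F_z$ grows polynomially. So we may restrict the integral to $U$, at a cost $O(\delta^\infty)$. This is negligible, because $|\cE|$ and $1/\delta_n$ are bounded by fixed powers of $1/\delta$. On $U$ we have $|\Delta^m_{h_0\delta_n}F_z|\le C\delta_n^{\alpha'}$, by Proposition \ref{baire}.

Finally, two distinct paths differ at some stage $j$. If they have the same $\gamma_j$, their nodes $p_j'$ are $\delta_j$ apart. Suppose that they have different $\gamma_j$ and that their nodes $p_j'$ are less than $\delta_j$ apart. Since these points are separating, the nodes $p_{j+1}$ are then at distance at least $c(\delta^{1/2}-O(e^{Ck}\delta_j))\ge\delta_{j+1}$. So Lemma \ref{bessel} applies and gives the bound.
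\end{proof}

\section{Proof of the results}\label{s8}

\subsection{Proof of Theorem \ref{thmA}}

Let $\alpha$ exceed the infimum. Choose $q\ge2$, $\sigma>\tau_\mu(q)$ and $\alpha'$ with $\alpha>\alpha'>(1+2\sigma)/q$, and suppose that \eqref{hyp} holds. By Proposition \ref{upper} and the inequality of the arithmetic and geometric means, for every $z\in J$,
\[
\log|\cE|+\frac q{|\cE|}\sum_\cE\log\mathcal A(z)\le q\alpha'\log\delta_n+D\sum_{j\le2n}\log\frac1{\delta_j}+O(1).
\]
By Proposition \ref{ends} and Lemma \ref{step}, every path satisfies
\[
\int\log\mathcal A\,d\omega\ge2n\log\pi_k-20n\varepsilon C_0k-C_3k .
\]
Integrate the first inequality against $\omega$. Then use \eqref{count}, together with $|\cG_k|\pi_k^q\ge r_k^\sigma$, $\delta_n\le r_k^n$ and $\delta_{2n}\ge e^{-3C_2k}$. The result is
\[
n(q\alpha'-1-2\sigma)\log(1/r_k)\le\big(20nq\varepsilon C_0+qC_3+3DC_2+o(1)\big)k .
\]
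Since $\log(1/r_k)\ge k/\sigma$, the choice of $\varepsilon$ gives
\[
\frac{n(q\alpha'-1-2\sigma)}{2\sigma}\le qC_3+3DC_2 .
\]
The right side does not depend on $n$, so this is false for large $n$.\qed

\subsection{Proof of Corollary \ref{corA}}

The dominated case is Ruelle's theorem \cite{Ru}. In general, Jensen's inequality gives
\[
\log\sum_g\mu^{*n}(g)^qr(g)^{-\sigma}\ge-(q-1)H(\mu^{*n})+\sigma\int\log(1/r)\,d\mu^{*n}.
\]
Divided by $n$, the right side tends to $-(q-1)h_{RW}+\sigma(L_1-L_2)$. So $2\tau_\mu(q)\le(q-1)\beta$. Apply Theorem \ref{thmA} with $q=2$ and with $q\to\infty$.\qed

\subsection{Proof of Corollary \ref{corB}}

One direction is Ruelle's theorem. If $\mu$ is not dominated, every open neighborhood of $\mu$ contains a measure $(1-\epsilon)\mu+\epsilon\operatorname{Unif}(\mathcal B)$, with $\mathcal B$ as in Section \ref{s3}. This measure is not dominated, and it has $L_1>L_2$ by (F2). Apply Corollary \ref{corA} to it.\qed

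\subsection{Proof of Theorem \ref{thmB}}

Take closed arcs $I_0^\pm\subset I_1^\pm\subset I_2^\pm$ in $\bP^1$, each in the interior of the next, with $I_2^+\cap I_2^-=\emptyset$. For a large $N$ choose distinct interior points $u_1,\dots,u_N$ of $I_0^+$ and $v_1,\dots,v_N$ of $I_0^-$. We choose them generically, so that no M\"obius map takes four of the $u_i$ to four of the $v_i$. Let $A_i\in SL_2(\R)$ have attracting point $u_i$, repelling point $v_i$ and eigenvalue $\lambda$, which is large in terms of $N$. Put
\[
\mu=\frac{1-\epsilon}N\sum_i\delta_{A_i}+\epsilon\,\delta_I .
\]
This measure is not dominated. We have $\norm{A_i}<C\lambda$ and $L(\mu)\ge(1-\epsilon)\log(\lambda/C)$, with $C$ independent of $\lambda$. Also $H(\mu)\to\log N$ as $\epsilon\to0$.

Fix $\alpha\in(0,1)$ with $(C\lambda)^\alpha<N/4$. We show that, for small $\epsilon$, the function $L$ is H\"older near $\mu$ with every exponent below $\alpha$. This suffices, because $\alpha L/H$ can then be made arbitrarily close to $1$.

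Let $\nu,\nu'$ be close to $\mu$. Rescaling the atoms changes $L$ by a Lipschitz function, so we may assume that they live on $SL_2(\R)$. An atom has \emph{label} $i$ if it is near $A_i$, and is \emph{light} if it is near $I$. Each label has mass at most $1.1/N$, and the light atoms have mass at most $2\epsilon$. Let $g_i$ and $h_i$ be independent, with laws $\nu'$ and $\nu$. Let $x$ and $y$ be unit vectors in the limit directions of $g_1g_2\cdots$ and $h_1^{-1}h_2^{-1}\cdots$. By Lemma \ref{pert},
\[
L(\nu')-L(\nu)=\int\mathbb E\log|gx\wedge y|\,d(\nu'-\nu)(g).
\]
By \eqref{log}, it is enough to prove, uniformly in $\nu$ and $\nu'$, that
\[
\Psi(\rho):=\sup_{g\in SL_2(\R)}\Pr(|gx\wedge y|\le\rho)=O(\rho^\alpha).
\]

\emph{A first bound.} The inverse of a labeled atom shrinks a given short arc by a factor at least $\lambda$, except for at most one label. In any case the arc grows by at most $(C\lambda)^2$. With $c_0=\log2/\log\lambda$, the $c_0$-th power of its length therefore decreases in mean by a fixed factor, as long as the arc is short. So the successive preimages of an arc of length $\rho$ shrink to zero, except with probability $O(\rho^{c_0})$. The law of $x$ is stationary and has no atoms, so it gives the arc mass $O(\rho^{c_0})$. The same holds for $y$. If $v$ is the most contracted direction of $g$, then $|gx\wedge y|\ge\dist(x,v)\dist(gx,y)$. Hence $\Psi(\rho)=O(\rho^{c_1})$, where $c_1=\min\{c_0/2,\alpha\}$ does not depend on $\epsilon$.

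\emph{An exploration.} Starting from $G=g$, we multiply $G$ on the right by $g_1,g_2,\dots$ and on the left by $h_1,h_2,\dots$, choosing the sides as we go. Call $G$ \emph{alive} if $GI_1^+\cap I_1^-\ne\emptyset$, and \emph{wide} if $GI_2^+\cup I_2^-=\bP^1$. Labeled atoms never turn a non-wide matrix into a wide one. While $G$ is wide we multiply on the right. At most one label keeps it wide, since different labels send $I_2^+$ to disjoint arcs.

If $G$ is not wide, we claim that it can be multiplied on one side, or on both, so that at most three labels, respectively pairs of labels, leave it alive. Otherwise take counterexamples with $\lambda\to\infty$ and pass to a subsequence. If $G\to G_\infty$, a surviving pair of labels has $G_\infty u_i=v_j$, and there are at most three such pairs. If $\norm G\to\infty$, let $u$ and $v$ be the limiting attracting and repelling points. As $G$ is not wide, $u\notin I_1^-$ or $v\notin I_1^+$. In the first case only a label with $u_i=v$ survives on the right. In the second, only one with $v_i=u$ survives on the left. This proves the claim, and we use such a move at each non-wide $G$.

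Fix $j$. We stop when a light atom appears, or $G$ is no longer alive, or at least $j$ atoms have been used. Summing over the time at which $G$ ceases to be wide, the probability of stopping for the last reason alone is at most $(j+1)(4/N)^{j-1}$. Let $x',y'$ be the limit directions of the unused sequences. They are independent of the exploration and distributed as $x,y$. The inequality $|gx\wedge y|\le\rho$ implies $|Gx'\wedge y'|\le(C\lambda)^{j+1}\rho$.

If $G$ is not alive, the argument for \eqref{trans} gives $|Gx'\wedge y'|\ge c$ on $I_0^+\times I_0^-$. So for $\rho$ below some $\rho_j$, in the first two cases either a light atom has appeared, or $x'\notin I_0^+$, or $y'\notin I_0^-$. Suppose this happens on the side of $x$; the other side is symmetric. Let $g_{i+1}$ be the first light atom and $x''$ the limit direction after it. Inverses of labeled atoms preserve the complement of $I_0^+$ and at least double the vectors there. Hence $\norm{g_1\cdots g_{i+1}x''}\le K_j2^{-i}$. The constants $K_j$ and $\rho_j$ do not depend on $\epsilon$. Each value of $i$ has probability at most $2\epsilon$. Conditioning on the atoms up to the first light one, we obtain, for $\rho\le\rho_j$,
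\[
\Psi(\rho)\le(j+1)(4/N)^{j-1}\,\Psi\big((C\lambda)^{j+1}\rho\big)+4\epsilon\sum_{i\ge0}\Psi(K_j2^{-i}\rho).
\]
Choose $j$ large, and then $\epsilon$ small, so that the operator on the right multiplies both $\rho^\alpha$ and $\rho^{c_1}$ by at most $1/2$. For $t>0$ the number $K=\sup_\rho\Psi(\rho)/(\rho^\alpha+t\rho^{c_1})$ is finite, and it satisfies $K\le\max\{\rho_j^{-\alpha},K/2\}$. Letting $t\to0$ gives $\Psi(\rho)\le(\rho/\rho_j)^\alpha$.\qed

\section{Appendix: some potential theory facts}

Let $\cO\subset\mathbb C$ be a bounded domain and $J\subset\cO$ a compact interval. Let $\omega_\zeta^\cO$ be the hitting distribution on $J$ of Brownian motion started at $\zeta$ and killed on leaving $\cO$. Its mass $|\omega_\zeta^\cO|$ is continuous in $\zeta$ and equals one on $J$. Every subharmonic function $v\le0$ on $\cO$ satisfies
\begin{equation}\label{sub}
v(\zeta)\le\int v\,d\omega_\zeta^\cO .
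\end{equation}
See \cite{Ra} for harmonic measure and this two-constants inequality.

\begin{lemma}\label{two}
Let $\D$ be a disc about $0$, let $J=[z_0,z_1]\subset\D$ with $0<z_0<z_1$, and let $\omega=\omega_0^\D/|\omega_0^\D|$.
\begin{itemize}
\item[(a)] Given $z_1$ and $\varepsilon>0$, if $z_0$ is small then $\int v\,d\omega\ge(1+\varepsilon)v(0)$ for all subharmonic $v\le0$ on $\D$.
\item[(b)] If $\cO\supset\D$ and $E\subset\cO\setminus J$ is compact, there is $C$ such that $\int v\,d\omega\ge C\sup_Ev$ for all subharmonic $v\le0$ on $\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
Brownian motion from $0$ hits $(0,z_1]$ immediately, so $|\omega_0^\D|\to1$ as $z_0\to0$. By Harnack's inequality and monotonicity in the domain, $\omega_\zeta^\cO\ge c\,\omega_0^\cO\ge c\,\omega_0^\D$ for $\zeta\in E$. Both claims now follow from \eqref{sub}.
\end{proof}

\begin{lemma}\label{hartogs}
Let $v_i\le0$ be plurisubharmonic on a polydisc $\prod\D_l$, and let $J_l\subset\D_l$ be nondegenerate compact intervals. Suppose that $\limsup v_i\le-\alpha$ pointwise on $\prod J_l$, and let $0<\alpha'<\alpha$. Then $v_i\le-\alpha'$ on a fixed neighborhood of $\prod J_l$ for all large $i$.
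\end{lemma}

\begin{proof}
Apply \eqref{sub} in each variable, and then Fatou's lemma. This gives $\limsup v_i(\zeta)\le-\alpha\prod_l|\omega_{\zeta_l}^{\D_l}|$. The right side is below $-(\alpha+\alpha')/2$ on a neighborhood of $\prod J_l$. Hartogs' lemma makes the bound uniform on compact subsets of it, up to an arbitrarily small loss.
\end{proof}

\end{document}
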